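# Spectral density and coherence of the mixture of random quantum states in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the spectral density, that is, the law of a generic eigenvalue, of a mixture of any number of independent random quantum states, with any weights and in any dimension $d$. Each component may be drawn from an adjoint orbit or from an induced ensemble $\mathcal E_{d,k}$. The density is an explicit piecewise polynomial, obtained from a two-variable transform that is multiplicative over independent summands. As an application, we extend Page's entropy formula to mixtures and study the average coherence $\overline{\mathscr C}_n$ of the equiprobable mixture of $n$ states from $\mathcal E_{d,k}$. Zhang, Jiang and Wu conjectured, for qubits, that $\overline{\mathscr C}_n$ decreases strictly to zero. We prove in every dimension that even $n\overline{\mathscr C}_n$ decreases strictly once $nk\ge d-1$, and that

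$$\frac{d(d-1)}{2n(dk+1)}<\overline{\mathscr C}_n\le\frac{d-1}{2nk}.$$

## 1 Introduction

A device that prepares the state $\rho_j$ with probability $w_j$ is described by the mixture

$$\rho=\sum_{j=1}^n w_j\rho_j. \tag{1.1}$$

The spectra of the $\rho_j$ do not determine the spectrum of $\rho$. Finding its possible values is Horn's problem, and for randomly oriented components one asks for its distribution. Zhang, Jiang and Wu [1] treated this question with the Duistermaat–Heckman measure, building on [2, 3]. They obtained explicit densities for two and three qubit orbits, and for up to five Hilbert–Schmidt qubits. Beyond qubits, they worked out one pair of qutrit spectra, and part of the support for one pair of $4\times4$ spectra. The obstacle is that two orbits already give an alternating sum of $(d!)^2$ multivariate splines.

We consider the following problem. Let $d\ge2$, and let the $\rho_j$ be independent $d\times d$ states. Each is either uniform on an orbit $\mathcal O_\lambda$ of isospectral states, or drawn from $\mathcal E_{d,k}$, the law of a marginal of a Haar-random pure state on $\mathbb C^d\otimes\mathbb C^k$ [4]. We seek the mean spectral measure $\nu_\rho$, defined by

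$$\int f\,d\nu_\rho=\mathbb E\operatorname{Tr}f(\rho).$$

Thus $\nu_\rho/d$ is the law of a generic eigenvalue. For qubits it determines the joint law of the spectrum. For $d\ge3$ it is the one-point marginal of that law, which suffices for averages such as the entropy.

The joint law for orbits has been studied by Fourier analysis [5, 6] and by the derivative principle [3, 7, 8]. These methods lead to multivariate integrals or splines. Exact results are also known for the difference of two induced states [9, 10], and for weighted sums of Wishart matrices, whose traces are not fixed [11]. We know of no earlier explicit formula for $\nu_\rho$ that covers all $d$ and $n$. Our first result, Theorem 3.5, is such a formula. For two orbits it is a univariate spline with at most $d^2$ knots.

The underlying product formula has several relatives. Our transform contains the rank-one spherical integral and the expected characteristic polynomial of finite free probability [12]. Its inversion formula resembles the contour formula of Brézin and Hikami for Gaussian matrices with a source [13]. The idea of recovering spectral statistics from a few variables of the characteristic function appears in the supersymmetry method [14, 15]. Our proofs are elementary and do not use that method.

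Our second result concerns the relative entropy of coherence [16]. Let $\overline S_n$, $\overline S^D_n$ and $\overline{\mathscr C}_n=\overline S^D_n-\overline S_n$ be the average entropy, diagonal entropy and coherence of the equiprobable mixture of $n$ states from $\mathcal E_{d,k}$. Both entropies are known to be nondecreasing in $n$ [1, 17]. For $d=k=2$, it was conjectured in [1] that they increase strictly and that $\overline{\mathscr C}_n$ decreases strictly to zero. The step from $n=2$ to $n=3$ was checked there numerically. We prove, for all $k\ge d-1$, the stronger statement

$$\frac{d-1}{2k}=\overline{\mathscr C}_1>2\overline{\mathscr C}_2>3\overline{\mathscr C}_3>\cdots\longrightarrow\frac{d(d-1)}{2(dk+1)}. \tag{1.2}$$

The value at $n=1$ is known [18]. The chain (1.2) determines every $\overline{\mathscr C}_n$ to within a factor $1+1/(dk)$.

Section 2 collects the tools, and Section 3 derives the spectral density. Section 4 treats entropy and coherence, and Section 5 concludes. A positivity statement needed for (1.2) is proved in the Appendix.

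## 2 Preliminaries

Logarithms are natural, and $H_d=\sum_{j\le d}1/j$. We write $[y^b]G$ for the coefficient of $y^b$ in $G$. The symbol $\oint$ denotes $\frac1{2\pi i}$ times the integral over a large positively oriented circle.

### 2.1 A transform of invariant ensembles

We call a random $d\times d$ Hermitian matrix $X$ *invariant* if it is bounded and its law is unchanged by unitary conjugation. Let $X_J$ be the principal submatrix indexed by $J$, with $\det X_\emptyset=1$.

**Definition 2.1.** The transform of an invariant matrix $X$ is

$$F_X(t,y)=\sum_{b=0}^{d-1}c_b(t)\,y^b,\qquad c_b(t)=\frac1{b!}\,\mathbb E\left[e^{-tX_{11}}\det X_{\{2,\dots,b+1\}}\right].$$

Clearly $F_{wX}(t,y)=F_X(wt,wy)$ for real $w$.

### 2.2 Divided differences

For $\lambda\in\mathbb R^d$, put $\chi(s)=\prod_l(s-\lambda_l)$ and $\chi_i(s)=\chi(s)/(s-\lambda_i)$. Let $q$ be uniform on the simplex of probability vectors in $\mathbb R^d$. The Hermite–Genocchi formula [19], at the nodes $\lambda_1,\dots,\lambda_d,\lambda_i$, states that for every entire function $G$,

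$$\mathbb E\Big[q_i\,G^{(d)}\Big(\sum_l q_l\lambda_l\Big)\Big]=(d-1)!\oint\frac{G(s)\,ds}{(s-\lambda_i)\chi(s)}. \tag{2.1}$$

The factor $q_i$ arises from merging the two coordinates attached to the repeated node. The $\lambda_l$ need not be distinct.

### 2.3 Averages over the simplex

For an integer $M\ge1$ and a rational function $g(s)$, define

$$\langle g\rangle_M=(M-1)!\oint e^s s^{-M}g(s)\,ds.$$

Then $\langle s^{-m}\rangle_M=1/(M)_m$, where $(M)_m=M(M+1)\cdots(M+m-1)$. Throughout the paper,

$$u=\frac t{s+t},\qquad v=1-u,\qquad \zeta=1-z,\qquad \xi=v+uz=1-\zeta u,\qquad \theta=t\,\partial_t.$$

If $q$ is uniform on the simplex in $\mathbb R^M$, its moments are $\mathbb E\prod_i q_i^{m_i}=\prod_i m_i!/(M)_{\sum m_i}$. Expanding the exponentials therefore gives, for disjoint index sets $I$ and $J$,

$$\mathbb E\prod_{i\in I}e^{-tq_i}\prod_{i\in J}q_i=\big\langle v^{|I|}s^{-|J|}\big\rangle_M,\qquad
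\mathbb E\prod_{i\in I}e^{-tq_i}\prod_{i\in J}(1-e^{-tq_i})=\big\langle v^{|I|}u^{|J|}\big\rangle_M. \tag{2.2}$$

Hence, for $k\le M$ and $t\ge0$, the polynomial $\langle\xi^k\rangle_M$ is a probability generating function in $z$. It equals $1$ at $t=0$ and tends to $z^k$ as $t\to\infty$.

## 3 Main results

### 3.1 The mixture of invariant matrices

**Proposition 3.1.** If $X$ and $Y$ are independent and invariant, then $F_{X+Y}\equiv F_XF_Y\pmod{y^d}$.

*Proof.* We use the expansion in minors that underlies the case $t=0$ in [12]. For $J=\{2,\dots,b+1\}$,

$$\det(X+Y)_J=\sum_{S,T\subseteq J,\ |S|=|T|}\pm\det X_{S,T}\,\det Y_{J\setminus S,\,J\setminus T},$$

where $X_{S,T}$ has rows $S$ and columns $T$, and the sign is $+$ when $S=T$. Multiply by $e^{-tX_{11}}e^{-tY_{11}}$ and take expectations.

Conjugating $X$ by a diagonal unitary fixes $X_{11}$. If $S\ne T$, it multiplies $\det X_{S,T}$ by an arbitrary phase, so these terms vanish. By invariance under permutations fixing the index $1$, each of the $\binom bi$ terms with $S=T$ and $|S|=i$ contributes $i!\,(b-i)!\,[y^i]F_X\,[y^{b-i}]F_Y$. Dividing by $b!$ gives the claim. ∎

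The transform also determines the mean spectral measure.

**Proposition 3.2.** Let $X$ be invariant and put $X'=X_{\{2,\dots,d\}}$. For every entire $f$,

$$\mathbb E\operatorname{Tr}f'(X)=\frac1{(d-1)!}\,\mathbb E\left[\partial_x^d\big(f(x)\det(x-X')\big)\Big|_{x=X_{11}}\right]. \tag{3.1}$$

In particular,

$$t\,\mathbb E\operatorname{Tr}e^{-tX}=\sum_{b=0}^{d-1}\frac{\partial_t^{\,d-1-b}\big(t^dc_b(t)\big)}{(d-1-b)!}=[y^{d-1}]\,(t+y)^dF_X(t+y,y). \tag{3.2}$$

*Proof.* Conditioning on the spectrum, we may take $X=U\operatorname{diag}(\lambda)U^\dagger$ with $U$ Haar-distributed. The vector $q_i=|U_{1i}|^2$ is uniform on the simplex, and $X_{11}=\sum_iq_i\lambda_i$. Cramer's rule for $((x-X)^{-1})_{11}$ gives

$$\det(x-X')=\sum_iq_i\chi_i(x). \tag{3.3}$$

By (2.1) with $G=f\chi_i$, the right side of (3.1) is

$$\sum_i\oint\frac{f(s)\,ds}{(s-\lambda_i)^2}=\sum_if'(\lambda_i).$$

Now take $f(x)=e^{-tx}$. The coefficient of $x^{d-1-b}$ in $\det(x-X')$ is $(-1)^b$ times a sum of $\binom{d-1}b$ principal minors, which contribute equally by invariance. Moreover,

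$$\partial_x^d(x^je^{-tx})=(-1)^{d+j}\partial_t^j(t^de^{-tx}).$$

This proves the first equality in (3.2). The second is Taylor's formula. ∎

The two propositions together give the product formula.

**Theorem 3.3.** Let $X_1,\dots,X_n$ be independent and invariant, and let $w_1,\dots,w_n$ be real. Then

$$\mathbb E\operatorname{Tr}\exp\Big(-t\sum_jw_jX_j\Big)=\frac1t\,[y^{d-1}]\,(t+y)^d\prod_{j=1}^nF_{X_j}\big(w_j(t+y),\,w_jy\big). \tag{3.4}$$

### 3.2 The mixture of $n$ qudit states

It remains to compute the transform of one component. Let $e_b^{(i)}$ be the $b$-th elementary symmetric polynomial in $(\lambda_l)_{l\ne i}$, with $e^{(i)}_{-1}=0$.

**Proposition 3.4.** (i) If $X$ is uniform on $\mathcal O_\lambda$, then

$$c_b(t)=\frac{(d-1-b)!}{(-t)^d}\sum_{i=1}^de_b^{(i)}\oint\frac{e^{-ts}\,ds}{(s-\lambda_i)\chi(s)}. \tag{3.5}$$

When the eigenvalues are distinct, this equals

$$c_b(t)=\frac{(d-1-b)!}{(-t)^d}\sum_{l=1}^d\frac{(d-b)e^{(l)}_{b-1}-t\,e^{(l)}_b}{\chi'(\lambda_l)}\,e^{-t\lambda_l}. \tag{3.6}$$

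(ii) If $X\sim\mathcal E_{d,k}$ with $k\ge1$, and $N=dk$, then modulo $y^d$,

$$F_X(t,y)\equiv\left\langle\Big(\frac{s+y}{s+t}\Big)^k\right\rangle_N=\Pi_0(t,y)+e^{-t}\,\Pi_1(t,y), \tag{3.7}$$

where

$$\Pi_0=(N-1)!\,[s^{N-1}]\,e^s\frac{(s+y)^k}{(s+t)^k},\qquad
\Pi_1=(N-1)!\,[s^{k-1}]\,e^s\frac{(s+y-t)^k}{(s-t)^N}.$$

*Proof.* (i) By (3.3), $\binom{d-1}b\,b!\,c_b=\sum_ie_b^{(i)}\,\mathbb E[q_ie^{-tX_{11}}]$. Applying (2.1) with $G(s)=(-t)^{-d}e^{-ts}$ gives (3.5). For distinct eigenvalues, the sum in (3.5) has at $\lambda_l$ the residue

$$\frac{e^{-t\lambda_l}}{\chi'(\lambda_l)}\Big(-t\,e_b^{(l)}+\sum_{i\ne l}\frac{e_b^{(i)}-e_b^{(l)}}{\lambda_l-\lambda_i}\Big).$$

The quotient is the elementary symmetric polynomial of degree $b-1$ with $\lambda_i$ and $\lambda_l$ omitted. Its sum over $i\ne l$ is $(d-b)e^{(l)}_{b-1}$.

(ii) Write $X=GG^\dagger$, with $G$ uniform on the unit sphere of $\mathbb C^{d\times k}$. The $N$ numbers $|G_{ia}|^2$ are uniform on the simplex, and the phases are independent and uniform.

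By Cauchy–Binet, $\det X_{\{2,\dots,b+1\}}$ is a sum of $\binom kb$ squared moduli of minors of $G$. Averaging over the phases replaces each by a sum of $b!$ products of $b$ distinct numbers $|G_{ia}|^2$ with $i\ge2$. Since $X_{11}=\sum_a|G_{1a}|^2$, formula (2.2) gives $c_b=\binom kb\langle v^ks^{-b}\rangle_N$. Summing over $b$ proves the congruence. The two terms on the right of (3.7) are the residues at $s=0$ and $s=-t$. ∎

In both cases the transform of $\rho_j$ has the form

$$\sum_{a\in A_j}e^{-at}\,\Pi_{j,a}(t,y),\qquad \Pi_{j,a}\in\mathbb R[t,t^{-1},y].$$

Here $A_j$ is the set of eigenvalues for an orbit, and $A_j=\{0,1\}$ for an induced ensemble. Below, $x_+^r$ means $x^r$ for $x>0$ and $0$ otherwise.

**Theorem 3.5.** Let $\rho_1,\dots,\rho_n$ be independent, each drawn from an orbit or an induced ensemble, and let $w_j>0$. For $\mathbf a\in A_1\times\cdots\times A_n$, put $\omega_{\mathbf a}=\sum_jw_ja_j$ and

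$$\gamma_{\mathbf a,r}=[t^{-r}][y^{d-1}]\;(t+y)^d\,e^{-\omega_{\mathbf a}y}\prod_{j=1}^n\Pi_{j,a_j}\big(w_j(t+y),\,w_jy\big),$$

where the expansion in $y$ is taken first, at $y=0$. Only finitely many $\gamma_{\mathbf a,r}$ are nonzero, and $\rho=\sum_jw_j\rho_j$ has mean spectral measure

$$\nu_\rho=\sum_{\mathbf a}\Big(\gamma_{\mathbf a,-1}\,\delta_{\omega_{\mathbf a}}+\sum_{r\ge0}\gamma_{\mathbf a,r}\frac{(x-\omega_{\mathbf a})_+^r}{r!}\,dx\Big). \tag{3.8}$$

*Proof.* The coefficient of $y^{d-1}$ is a Laurent polynomial in $t$. By (3.4), the Laplace transform of $\nu_\rho$ is $\sum_{\mathbf a,r}\gamma_{\mathbf a,r}\,e^{-\omega_{\mathbf a}t}\,t^{-r-1}$.

The function $e^{-\omega t}t^{-r-1}$ is the Laplace transform of $(x-\omega)_+^r/r!$ if $r\ge0$, of $\delta_\omega$ if $r=-1$, and of a derivative of $\delta_\omega$ if $r\le-2$. The Laplace transform is injective on tempered distributions supported in $[0,\infty)$. Since $\nu_\rho$ is a measure, the terms with $r\le-2$ cancel, and (3.8) follows. ∎

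**Corollary 3.6.** Let $k\ge d$. A generic eigenvalue of the equiprobable mixture of $n$ states from $\mathcal E_{d,k}$ has probability density

$$\frac nd\sum_{j=0}^n\binom nj\sum_{r\ge0}\frac{(nx-j)_+^r}{r!}\;[t^{-r}][y^{d-1}]\,(t+y)^de^{-jy}\,\Pi_0(t+y,y)^{n-j}\,\Pi_1(t+y,y)^j.$$

In particular, $\overline S_n$ is a rational linear combination of $1,\ln2,\dots,\ln n$.

*Proof.* Apply Theorem 3.5 with all $w_j=1$ and rescale. There are no atoms, because for $k\ge d$ the mixture has a density on the Hermitian matrices of trace one. The last claim follows by integrating $-x\ln x$ against polynomials with rational coefficients over the intervals $[j/n,(j+1)/n]$. ∎

### 3.3 The mixture of qubit and qutrit states

**Example 3.7.** Let $d=k=2$ and $X=\rho_1+\dots+\rho_n$. The density $g$ of $X_{11}$ has Laplace transform $6^nt^{-3n}\big(t-2+(t+2)e^{-t}\big)^n$. Since $X_{22}=n-X_{11}$, formula (3.1) reduces to $d\nu_X=(n-2x)g'(x)\,dx$, which is the derivative principle for qubits. The Bloch radius of $X/n$ therefore has density

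$$p^{(n)}(r)=2n^2\Big(\frac32\Big)^nr\sum_{j,m=0}^n\binom nj\frac{(n-2j-nr)_+^{2n-2+m}}{(2n-2+m)!}\,[z^m](1-z)^{n-j}(1+z)^j.$$

For $n=2$ this is $12r^2(r^3-3r+2)$, as found in [1].

**Example 3.8.** Let $X$ be the sum of three independent Haar-random pure qutrits, so that $d=n=3$ and $k=1$. Put $\phi(t)=\int_0^12(1-x)e^{-tx}dx$. Then $t^bc_b=\binom3b(1-\phi)^b\phi^{3-b}$, and (3.2) becomes

$$\mathbb E\operatorname{Tr}e^{-tX}=3\phi+3t(\phi^2)'+\tfrac12t^2(\phi^3)''.$$

With $\alpha=x-1$ and $\beta=3-x$, inversion gives

$$\frac{d\nu_X}{dx}=\begin{cases}
6-30x+60x^2-48x^3+15x^4-\frac75x^5,&0\le x\le1,\\[2pt]
\frac85-7\alpha+4\alpha^2+16\alpha^3-16\alpha^4+\frac{14}5\alpha^5,&1\le x\le2,\\[2pt]
6\beta^3-6\beta^4+\frac75\beta^5,&2\le x\le3.
\end{cases}$$

The three pieces have masses $\frac{53}{30}$, $\frac7{10}$ and $\frac8{15}$, which add up to $3$.

## 4 An application in quantum information theory

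Let $S(\rho)=-\operatorname{Tr}\rho\ln\rho$, and let $\rho^D$ be the diagonal part of $\rho$. The relative entropy of coherence is $\mathscr C(\rho)=S(\rho^D)-S(\rho)$. It is a convex function of $\rho$ [16]. We first extend Page's formula for the average entropy [20] to mixtures.

**Theorem 4.1.** Let $\rho$ be the mixture (1.1) of independent states $\rho_j\sim\mathcal E_{d,k_j}$, with $w_j>0$ and $\sum_jw_j=1$. Put $P_j(t,z)=\langle\xi^{k_j}\rangle_{dk_j}$ and

$$\tau_b(t)=[z^b]\,\frac{1-\prod_jP_j(w_jt,z)}{1-z}.$$

Then

$$\mathbb E\,\mathscr C(\rho)=H_d-1-\sum_{b=1}^{d-1}(d-b)\int_0^\infty\tau_b(t)\,\frac{dt}{t^2}, \tag{4.1}$$

$$\mathbb E\,S(\rho)=1-H_d+\int_0^\infty\Big(\sum_{b=0}^{d-1}(d-b)\tau_b(t)-1+e^{-t}\Big)\frac{dt}{t^2}. \tag{4.2}$$

*Proof.* We start from the identity

$$x\ln x=\int_0^\infty\big(e^{-tx}-1+x(1-e^{-t})\big)\,\frac{dt}{t^2}.$$

Indeed, both sides vanish at $0$ and $1$ and have second derivative $1/x$. The integrand is $O(\min(1,t^{-2}))$ uniformly for $x\in[0,1]$, so Fubini's theorem applies below.

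Setting $y=tz$ in Proposition 3.1 and (3.7) shows that the coefficients of $F_\rho$ satisfy $t^bc_b=\tau_{b-1}-\tau_b$, where $\tau_{-1}=1$. In particular $\mathbb E\operatorname{Tr}e^{-t\rho^D}=d(1-\tau_0)$. Therefore

$$\mathbb E\,S(\rho^D)=\int_0^\infty\frac{d\,\tau_0-1+e^{-t}}{t^2}\,dt,\qquad
\mathbb E\,\mathscr C(\rho)=\int_0^\infty\frac{\mathbb E\operatorname{Tr}e^{-t\rho}-d+d\,\tau_0}{t^2}\,dt. \tag{4.3}$$

Testing on powers of $t$ gives the operator identity $t^{-1}\partial_t^{j-1}t^j/(j-1)!=\binom{\theta+j}{j-1}$. Substituting this into (3.2) and using Pascal's rule, we get

$$\mathbb E\operatorname{Tr}e^{-t\rho}=d-\sum_{b=0}^{d-1}h_{d-b}(\theta)\,\tau_b,\qquad h_j(x)=\prod_{i=1}^{j-1}\Big(1+\frac xi\Big). \tag{4.4}$$

By (2.2), each $\tau_b$ is a finite linear combination of Laplace transforms of bounded nonnegative random variables. Hence all $\theta^m\tau_b$ are bounded. Also $\tau_b=O(t^{b+1})$ at $0$, and $\tau_0'(0)=\mathbb E\rho_{11}=1/d$.

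For any polynomial $h$, write $h(\theta)-h(1)=(\theta-1)\tilde h(\theta)$, so that $\tilde h(1)=h'(1)$. Since $t^{-2}(\theta-1)g=(g/t)'$, we obtain

$$\int_0^\infty\big(h(\theta)-h(1)\big)\tau_b\,\frac{dt}{t^2}=-h'(1)\,\tau_b'(0). \tag{4.5}$$

Now $h_j(1)=j$ and $h_d'(1)=d(H_d-1)$. Thus (4.3)–(4.5) give (4.1), and (4.2) follows by subtraction. ∎

We turn to the equiprobable mixture of $n$ independent states from $\mathcal E_{d,k}$.

**Theorem 4.2.** Let $d\ge2$ and $k\ge1$. For every $n\ge1$ with $nk\ge d-1$,

$$\frac{d(d-1)}{2(dk+1)}<(n+1)\,\overline{\mathscr C}_{n+1}<n\,\overline{\mathscr C}_n\le\frac{d-1}{2k}. \tag{4.6}$$

The left member is the limit of $n\overline{\mathscr C}_n$. If $k\ge d-1$, the right member is attained at $n=1$.

Convexity alone gives $\overline{\mathscr C}_{n+1}\le\overline{\mathscr C}_n$. The factor $n$ requires a finer argument. Put $N=dk$ and

$$P=\langle\xi^k\rangle_N,\qquad R=\frac{1-P}\zeta,\qquad Y=\frac{1-\langle\xi^k\rangle_{N+1}}\zeta,\qquad W=(\theta Y)^2-Y\,\theta^2Y.$$

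These are polynomials in $z$ whose coefficients depend on $t$. The next statement is proved in the Appendix.

**Proposition 4.3.** For each $t>0$, the power series $W/\zeta^2$ in $z$ has nonnegative coefficients and a positive constant term.

*Proof of Theorem 4.2.* Write $a_n=n\overline{\mathscr C}_n$. Define a linear functional on power series by

$$\Lambda(G)=\sum_{m\ge0}\ell_m\,[z^m]G,\qquad \ell_m=\max\Big(\frac d{m+1}-1,\,0\Big).$$

It involves only the coefficients of $z^0,\dots,z^{d-2}$.

*Step 1: an integral for $a_n$.* In this proof, let $\sum_b\tau_bz^b=T=(1-P^n)/\zeta$, so that $\tau_0'(0)=n/d$. Rescale $t$ in (4.1) and use $H_d-1=\sum_{b=1}^{d-1}\frac{d-b}{db}$. This gives

$$a_n=\sum_{b=1}^{d-1}\frac{d-b}b\Big(\frac nd-b\int_0^\infty\tau_b\,\frac{dt}{t^2}\Big). \tag{4.7}$$

Since $\theta u=uv$, we have

$$\partial_zP=k\langle u\xi^{k-1}\rangle_N,\qquad\theta R=k\langle uv\xi^{k-1}\rangle_N,\qquad\theta Y=k\langle uv\xi^{k-1}\rangle_{N+1}.$$

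By (2.2), the coefficients of $\theta R$ and $\theta Y$ are nonnegative. They are integrable against $dt/t$, because those of $R$ and $Y$ are bounded. This justifies the integrations below.

From $\langle g\rangle_N=\frac1N\langle sg\rangle_{N+1}$ and $su=tv$, we get

$$\partial_zP-\theta R=k\langle u^2\xi^{k-1}\rangle_N=\frac tN\,\theta Y.$$

Multiplying by $nP^{n-1}$ gives $\partial_z(P^n)-\theta T=\frac{nt}NP^{n-1}\theta Y$. The coefficients of $z^0,\dots,z^{b-1}$ on the left add up to

$$\sum_{i<b}\big((i+1)(\tau_i-\tau_{i+1})-\theta\tau_i\big)=-b\,\tau_b-(\theta-1)\sum_{i<b}\tau_i.$$

By (4.5), the integral of this expression against $dt/t^2$ is the bracket in (4.7). Hence

$$a_n=\frac nN\int_0^\infty\Lambda\Big(\frac{P^{n-1}\,\theta Y}\zeta\Big)\frac{dt}t. \tag{4.8}$$

*Step 2: monotonicity.* Using $1-P=\zeta R$ and $\theta P=-\zeta\,\theta R$, we have

$$\frac{\big(nP^{n-1}-(n+1)P^n\big)\theta Y}\zeta=nP^{n-1}(R\,\theta Y-Y\,\theta R)-\theta\Big(\frac{P^nY}\zeta\Big).$$

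Apply $\Lambda$ and integrate against $dt/t$. The last term contributes nothing. Indeed, $Y=0$ at $t=0$, while $P^n\to z^{nk}$ as $t\to\infty$, and $\Lambda$ annihilates multiples of $z^{nk}$ because $nk\ge d-1$.

Next, $(1-\xi^k)/\zeta$ is a power series in $t/s$, and $1/(N)_m=(1+m/N)/(N+1)_m$. Thus $R=Y+\theta Y/N$, and so $R\,\theta Y-Y\,\theta R=W/N$. We arrive at the exact formula

$$a_n-a_{n+1}=\frac n{N^2}\int_0^\infty\Lambda\big(P^{n-1}W\big)\frac{dt}t. \tag{4.9}$$

By Proposition 4.3, $G=P^{n-1}W/\zeta^2$ has nonnegative coefficients and a positive constant term. Moreover,

$$\Lambda(P^{n-1}W)=\Lambda(\zeta^2G)=\sum_{m\ge0}(\ell_m-2\ell_{m+1}+\ell_{m+2})\,[z^m]G.$$

The sequence $\ell_m$ is convex, being the maximum of two convex sequences. Its second difference at $m=0$ is $1$ if $d=2$, and $d/3$ if $d\ge3$. The integrand in (4.9) is therefore positive, and $a_n>a_{n+1}$.

*Step 3: the upper bound.* As $t\to\infty$, $Y\to(1-z^k)/\zeta$. So (4.8) gives

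$$a_1=\frac1N\sum_{b=1}^{d-1}\frac{d-b}b\min(b,k).$$

This equals $(d-1)/(2k)$ if $k\ge d-1$, in agreement with [18].

For general $n$, split a $d\times nk$ complex Gaussian matrix into $n$ blocks of $k$ columns. The norms of the blocks are independent of their directions. Hence a state from $\mathcal E_{d,nk}$ can be written as $\sum_j\eta_j\rho_j$, where the $\rho_j\sim\mathcal E_{d,k}$ are independent, and the weights $\eta_j$ are independent of them with mean $1/n$. (For $k=1$, see [21].) Jensen's inequality in $\eta$ shows that $\overline{\mathscr C}_n$ is at most the average coherence of $\mathcal E_{d,nk}$, which is $(d-1)/(2nk)$.

*Step 4: the limit.* Uniformly over states $\sigma$, Taylor expansion of $x\ln x$ at $1/d$ gives

$$S(\sigma)=\ln d-\tfrac d2\|\sigma-I/d\|_2^2+O_d\big(\|\sigma-I/d\|_2^3\big).$$

The mixture is an average of $n$ independent bounded matrices with mean $I/d$. By a fourth-moment estimate, the error terms for it and for its diagonal part have expectation $O(n^{-3/2})$. Finally, $\mathbb E|(\rho_1)_{ij}|^2=k/(N(N+1))$ for $i\ne j$, by the phase average used in Proposition 3.4. Thus

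$$a_n\longrightarrow\frac d2\sum_{i\ne j}\mathbb E|(\rho_1)_{ij}|^2=\frac{d(d-1)}{2(N+1)}.$$

Together with Step 2, this gives the strict lower bound. ∎

**Corollary 4.4.** The conjectures in [1, Section 4] hold for all $d\ge2$ and $k\ge d-1$. That is, $\overline S_n$ and $\overline S^D_n$ increase strictly with $n$, and $\overline{\mathscr C}_n$ decreases strictly to $0$.

*Proof.* The statement on coherence follows from Theorem 4.2. For the entropies we use the argument of [1, 17]: the mean of $n+1$ states is the average of the $n+1$ means obtained by omitting one state. Almost surely $\rho_1^D\ne\rho_2^D$, so these means are not all equal, and neither are their diagonal parts. Strict concavity of $S$ gives both strict inequalities. ∎

**Remark 4.5.** For $d=k=2$, the sequence $n\overline{\mathscr C}_n$ decreases from $1/4$ to $1/5$. The values reported in [1], converted from bits, are $2\overline{\mathscr C}_2\approx0.223$ and $3\overline{\mathscr C}_3\approx0.215$.

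**Remark 4.6.** The hypothesis $nk\ge d-1$ cannot in general be weakened to $nk\ge d-2$. For $d=3$ and $k=1$, formula (4.1) gives $\overline{\mathscr C}_1=5/6$, whereas

$$2\overline{\mathscr C}_2=\frac53-2\int_0^1\!\!\int_0^1\frac{(1-x)^2(1-y)^2}{x+y}\,dx\,dy=\frac{12}5-\frac{32}{15}\ln2>\frac56.$$

## 5 Concluding remarks

The spectral density of a mixture of independent invariant states is determined by a single coefficient of a product with one factor per component. This gives explicit densities in every dimension, and a one-dimensional integral for the average entropy of any mixture of induced states. It also quantifies the statement that mixing reduces coherence. Once $nk\ge d-1$, one more component multiplies the average coherence by less than $n/(n+1)$.

For $d\ge3$ our formulas describe a generic eigenvalue, and they do not give the joint law of all eigenvalues. A two-point version of Proposition 3.2 would give the variance of the entropy. It would also be interesting to find the sharp analogue of (4.6) for unequal weights, starting from (4.1).

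## Appendix: Proof of Proposition 4.3

Fix $t>0$. Write $G\succeq0$ if $G$ is a power series in $z$ with nonnegative coefficients. For a polynomial $g$ in $u$, whose coefficients may depend on $z$, put

$$\{g\}=\langle ug\rangle_{N+1},\qquad f_a=\{u^av^{k+1-a}\}\quad(0\le a\le k+1).$$

### A.1 Log-concavity

**Lemma A.1.** All $f_a$ are positive, and $f_{a+1}f_b\le f_af_{b+1}$ for $0\le b<a\le k$.

*Proof.* This is an instance of the classical inequality for normalized moments of a log-concave function [22]. Let

$$\psi_0(x)=\frac{(1-x)^{k+1}e^{-t(1-x)}}{(k+1)!},\qquad\psi_m(x)=\int_x^1\psi_{m-1}(y)\,dy\qquad(0\le x<1).$$

With $m=N-k+a\ge1$, the convolution theorem for the Laplace transform gives

$$f_a=N!\,t^{a+1}\oint\frac{e^s\,ds}{s^m(s+t)^{k+2}}=N!\,t^{a+1}\int_0^1\frac{x^{m-1}}{(m-1)!}\psi_0(x)\,dx=N!\,t^{a+1}\psi_m(0)>0.$$

The function $\psi_0$ is log-concave, and tail integrals of log-concave functions are log-concave [23]. Thus $\psi_{m+1}''\psi_{m+1}\le(\psi_{m+1}')^2$, that is, $\psi_{m-1}\psi_{m+1}\le\psi_m^2$. Hence $f_{a+1}/f_a$ is nonincreasing in $a$. ∎

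Multiplying by powers of $u+v=1$, we see that whenever $a+b+c\le k+1$,

$$\{u^av^b\xi^c\}\succeq0,\quad\text{with positive constant term.} \tag{A.1}$$

### A.2 A correlation inequality

Define

$$D(g,j)=\{ug\xi^j\}\{\xi^j\}-\{g\xi^j\}\{u\xi^j\}.$$

**Lemma A.2.** If $c,r,j$ are nonnegative integers with $c+r+j=k$, then $D(v^c\xi^r,j)/\zeta\succeq0$.

*Proof.* Put $p=c+r$. The coefficient of $z^m$ in $v^c\xi^r/\zeta$ is

$$g=\sum_{a=0}^p\kappa_a\binom pa u^av^{p-a},\qquad\kappa_a=\mathbf 1_{a\le m}\binom ra\Big/\binom pa.$$

Since $r\le p$, the sequence $\kappa_a$ is nonincreasing. By linearity, it suffices to prove $D(g,j)\succeq0$ for each such $g$.

Take two copies $u_1,u_2$ of the variable $u$, and let $\mathcal L$ apply $\{\cdot\}$ in each of them. Since $u_1-u_2=u_1v_2-u_2v_1$,

$$2D(g,j)=\mathcal L\big((u_1v_2-u_2v_1)(g_1-g_2)(\xi_1\xi_2)^j\big).$$

For $0\le b\le a\le p$, set

$$E^p_{a,b}=u_1^av_1^{p-a}u_2^bv_2^{p-b}-u_1^bv_1^{p-b}u_2^av_2^{p-a},$$

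so that $E^p_{a,a}=0$. Expanding $g_1(u_2+v_2)^p-g_2(u_1+v_1)^p$ gives

$$g_1-g_2=-\sum_{a>b}\binom pa\binom pb(\kappa_b-\kappa_a)\,E^p_{a,b}.$$

For $a>b$ we also have

$$\xi_1\xi_2\,E^p_{a,b}=E^{p+1}_{a,b}+z\big(E^{p+1}_{a+1,b}+E^{p+1}_{a,b+1}\big)+z^2E^{p+1}_{a+1,b+1}.$$

Applying this $j$ times, we see that $(g_1-g_2)(\xi_1\xi_2)^j$ is a combination of the polynomials $-E^k_{a,b}$, $a>b$, with coefficients $\succeq0$. Finally, Lemma A.1 gives

$$\mathcal L\big(-(u_1v_2-u_2v_1)E^k_{a,b}\big)=2(f_af_{b+1}-f_{a+1}f_b)\ge0.\qquad∎$$

### A.3 Decomposition of $W$

We have $Y=\sum_{j=0}^{k-1}\{\xi^j\}$ and $\theta Y=k\{v\xi^{k-1}\}$. From $\theta(uv)=uv(v-u)$ and $\theta\xi=-\zeta uv$, we get

$$\theta^2Y=k\Big(\{v^2\xi^{k-1}\}-\{uv\xi^{k-1}\}-(k-1)\zeta\{uv^2\xi^{k-2}\}\Big).$$

For $k=1$, the last term and the sums over $0\le j\le k-2$ below are absent. Thus

$$\frac Wk=k\{v\xi^{k-1}\}^2-Y\{v^2\xi^{k-1}\}+Y\{uv\xi^{k-1}\}+(k-1)\zeta Y\{uv^2\xi^{k-2}\}. \tag{A.2}$$

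In the second and fourth terms, respectively, substitute

$$Y=k\{\xi^{k-1}\}+\zeta\sum_{j=0}^{k-2}(j+1)\{u\xi^j\},$$

$$(k-1)Y=\sum_{j=0}^{k-2}\Big((j+1)\{\xi^{j+1}\}+(k-1-j)\{\xi^j\}\Big).$$

The first identity follows by telescoping $\xi^j-\xi^{j+1}=\zeta u\xi^j$, and the second by collecting terms. Using $v=1-u$ and $\xi=1-\zeta u$, we also have

$$\{v\xi^{k-1}\}^2-\{\xi^{k-1}\}\{v^2\xi^{k-1}\}=D(v,k-1),$$

$$\{uv^2\xi^{k-2}\}\{\xi^{j+1}\}-\{v^2\xi^{k-1}\}\{u\xi^j\}=D(v^2\xi^{k-2-j},j).$$

Therefore (A.2) becomes

$$\frac W{k\zeta^2}=\frac{k\,D(v,k-1)}{\zeta^2}+\frac{Y\{uv\xi^{k-1}\}}{\zeta^2}+\sum_{j=0}^{k-2}\frac{(j+1)\,D(v^2\xi^{k-2-j},j)+(k-1-j)\{\xi^j\}\{uv^2\xi^{k-2}\}}\zeta.$$

Since $1/\zeta\succeq0$, every term is $\succeq0$ by Lemma A.2 and (A.1). The second term has a positive constant term. ∎
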